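# A short proof of the extension and min-max theorem for operators with a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schimmer, Solovej and Tokus proved that a symmetric operator with a variational gap has a distinguished self-adjoint extension, whose eigenvalues are given by a min-max formula over the original domain. We give a short proof that works with bounded operators at a single energy. We define the inverse of the extension directly, as a difference $JJ^*-C$ of two bounded nonnegative operators. The min-max principle then follows by completing one square in two ways. A small modification also proves the later generalisation by Dolbeault, Esteban and Séré.

## 1. The theorem and its earlier proofs

### Statement

Let $A$ be a densely defined symmetric operator in a Hilbert space $H=H_+\oplus H_-$, and let $\Lambda_\pm$ be the orthogonal projections onto $H_\pm$. Assume

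**(i)** $F_\pm:=\Lambda_\pm D(A)\subset D(A)$.

With $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$, put
$$
\lambda_k=\inf_{\substack{V\subset F_+\\ \dim V=k}}\ \sup_{0\ne z\in V\oplus F_-}\frac{\langle z,Az\rangle}{\|z\|^2}\quad(k\ge0),
\qquad \lambda_\infty=\sup_k\lambda_k .
$$
The sequence is nondecreasing, and $\lambda_0$ is the supremum of the Rayleigh quotient on $F_-$. For $k\ge1$ let $d_k=\#\{j\ge1:\lambda_j=\lambda_k\}$. The other hypotheses are:

**(ii)** $\lambda_0<\lambda_1$.

**(iii)** $\Lambda_-A|_{F_-}$ is essentially self-adjoint in $H_-$.

In [SST], hypothesis (ii) is written with
$$
\lambda_1'=\inf_{0\ne x\in F_+}\ \sup_{y\in F_-}\frac{\langle x+y,A(x+y)\rangle}{\|x+y\|^2}
$$
in place of $\lambda_1$. Since $\lambda_1=\max(\lambda_0,\lambda_1')$, the two conditions are equivalent, and under them $\lambda_1=\lambda_1'$.

Let $B$ be the classical Friedrichs extension of $-\Lambda_-A|_{F_-}$. Thus $B$ is self-adjoint in $H_-$, $B\ge-\lambda_0$, and $F_-$ is a form core for $B$. Under (iii), $B$ is simply the closure. For $t>\lambda_0$ and $x\in F_+$ set
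$$
C_t=(B+t)^{-1}\Lambda_-,\qquad J_tx=x+C_tAx,\qquad q_t(x)=\langle x,(A-t)x\rangle+\langle Ax,C_tAx\rangle .
$$
The form $q_t$ is the Schur complement of $A-t$. Ranks and cardinalities below take values in $\{0,1,\dots,\infty\}$.

**Theorem 1** ([SST, Theorem 1]). *Assume (i)–(iii). Then $A$ has a self-adjoint extension $A_F$ with the following properties.*

**(a)** *For every real $t>\lambda_0$,*
$$
N(t):=\operatorname{rank}\mathbf 1_{(\lambda_0,t)}(A_F)=\#\{k\ge1:\lambda_k<t\}.
$$

**(b)** *The spectrum of $A_F$ in $(\lambda_0,\lambda_\infty)$ consists exactly of the $\lambda_k$ with $d_k<\infty$. Each is an isolated eigenvalue of multiplicity $d_k$. If $\lambda_\infty$ is finite, it lies in the essential spectrum. In particular, so does every finite $\lambda_k$ with $d_k=\infty$.*

**(c)** *Let $E>\lambda_0$. There is a $\kappa$ with $q_E(x)+\kappa\|J_Ex\|^2\ge\|J_Ex\|^2$ on $F_+$. For any such $\kappa$, the completion of $F_+$ in the norm*
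$$
\big(q_E(x)+\kappa\|J_Ex\|^2\big)^{1/2}\tag{1}
$$
*embeds in $H_+$, and its image $\mathcal F_+$ is independent of $E$ and $\kappa$. The operator $A_F$ is the only self-adjoint extension of $A$ with domain contained in $\mathcal F_+\oplus H_-$.*

The space $\mathcal F_+$ is the one defined in the proof in [SST]. So (b) and (c) are the full theorem of that paper, and $A_F$ is the same operator.

### Previous work

The first abstract min-max principle of this type is due to Griesemer and Siedentop [GS]. Under the gap condition (ii), and for self-adjoint $A$, it is due to Dolbeault, Esteban and Séré [DES1], whose argument is based on the forms $q_t$. Esteban and Loss [EL] used these forms to construct extensions. The short argument of Griesemer, Lewis and Siedentop [GLS], developed further by Seelmann [S], starts from a self-adjoint operator and needs a hypothesis on its spectral projections. It does not give Theorem 1.

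I know of two proofs of Theorem 1.

* **Schimmer, Solovej and Tokus [SST]** close the operator $C_EA|_{F_+}$, and then close $q_E$ in its graph space. This gives a family of self-adjoint operators $Q_E$. They build $A_F$ from a block factorisation involving dual spaces, and show that it is independent of $E$. They identify $\lambda_k$ as the zero of the $k$-th min-max level of $Q_E$. Finally, they transfer spectrum between $Q_E$ and $A_F$, in both directions, by generalised Weyl sequences of subspaces.

* **Dolbeault, Esteban and Séré [DES2]**, building on the corrigendum to [DES1], avoid the first closure by working in $\overline{J_EF_+}\subset H$. Their theorem is the strongest I know: it drops (iii) and allows finitely many $\lambda_k$ to equal $\lambda_0$. The proof still uses a family of unbounded self-adjoint Schur complements $T_E$, acting in $E$-dependent spaces. It also needs estimates for their min-max levels as functions of $E$, and a comparison of their spectra with that of the extension.

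### What is new

The contribution is the proof, which rests on two observations. Normalise so that $\lambda_0<0<\lambda_1$.

1. The map $J=J_0$ is bounded on the abstract completion of $(F_+,q_0)$, and $R=JJ^*-C_0$ is a left inverse of $A$. This alone makes $R^{-1}$ a self-adjoint extension. No closability statement or description of the domain is needed first.

2. For $t>0$, the form $q_t$ and the operator $t^{-1}-R$ are the two Schur complements of one *bounded* form. They therefore have the same negative index. This gives both min-max inequalities, the multiplicities and the essential spectrum at once.

The operators $Q_E$ or $T_E$, their min-max levels and the Weyl sequences all disappear. We use only the spectral theorem, elementary Hilbert space theory and the properties of $B$ stated above.

The individual ingredients have precedents. Formula (2) below is from [DES1]. The expression for $R$ is the Frobenius–Schur inversion formula, which appears in [SST, §2.4] after the extension has been constructed. When $H_-=0$ it reduces to the classical description of the Friedrichs extension as $(JJ^*)^{-1}$; see for example [JP, Theorem 3.3]. Comparing two Schur complements is the idea behind Haynsworth's inertia formula [H] and the Birman–Schwinger principle; see [BK, §2] for operator versions. Everything we use from these sources is proved below.

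## 2. Proof of Theorem 1

Subtracting a constant from $A$, we may assume $\lambda_0<0<\lambda_1$. Write $C=C_0$ and $J=J_0$. Then $0\le C\le1/|\lambda_0|$, with $1/\infty=0$. Hence $1+tC$ is positive and boundedly invertible for every $t>\lambda_0$.

Throughout, $x,x'\in F_+$ and $y\in F_-$. For a quadratic form $q$, let $n(q)$ be the supremum of the dimensions of the subspaces on which $q$ is negative definite.

### Step 1. Three identities

Let $t>\lambda_0$. Expanding both sides gives
$$
\langle x+y,(A-t)(x+y)\rangle=q_t(x)-\|(B+t)^{1/2}(y-C_tAx)\|^2 .
$$
Since $F_-$ is a form core for $B$, it follows that
$$
q_t(x)=\sup_{y\in F_-}\langle x+y,(A-t)(x+y)\rangle .\tag{2}
$$

The resolvent identity $C-C_t=tCC_t$ gives $J_t=(1+tC)^{-1}J$ and
$$
q_0(x)-q_t(x)=t\|x\|^2+t\langle CAx,C_tAx\rangle=t\langle Jx,J_tx\rangle .
$$
Thus
$$
q_t(x)=q_0(x)-t\,\langle Jx,(1+tC)^{-1}Jx\rangle .\tag{3}
$$

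Finally, $CAy=-y$, so $\langle Jx',Ay\rangle=\langle Ax',y+CAy\rangle=0$. Hence
$$
\langle Jx',A(x+y)\rangle=q_0(x',x),\tag{4}
$$
where $q_0(\cdot,\cdot)$ is the sesquilinear form of $q_0$.

### Step 2. The extension

By (2) and the definition of $\lambda_1'=\lambda_1$, the form $q_s$ is positive definite for $0\le s<\lambda_1$. Let $X$ be the abstract Hilbert space completion of $F_+$ for the inner product $q_0$. Fix $s\in(0,\lambda_1)$. By (3), the inequality $q_s(x)\ge0$ implies
$$
\|Jx\|^2\le(s^{-1}+\|C\|)\,q_0(x).\tag{5}
$$
So $J$ extends to a bounded operator $J:X\to H$, and (4) says that
$$
J^*A(x+y)=x\quad\text{in }X.\tag{6}
$$

Define the bounded self-adjoint operator
$$
R=JJ^*-C
$$
on $H$. By (6),
$$
RA(x+y)=Jx-CAx+y=x+y .
$$
The range of $R$ therefore contains the dense set $D(A)$, so $\ker R=(\operatorname{ran}R)^\perp=\{0\}$. The inverse of an injective self-adjoint operator is self-adjoint. Hence
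$$
A_F:=R^{-1}
$$
is a self-adjoint extension of $A$. Since $R$ is bounded and $R\ge-C\ge-1/|\lambda_0|$, the operator $A_F$ has no spectrum in $(\lambda_0,0]$.

### Step 3. The min-max principle

Both sides of (a) vanish for $t\le0$, so let $t>0$. First, we have
$$
\lambda_k<t\ \Longrightarrow\ n(q_t)\ge k\ \Longrightarrow\ \lambda_k\le t.\tag{7}
$$
Indeed, if $\lambda_k<t$, there are $\varepsilon>0$ and a $k$-dimensional $V\subset F_+$ such that $\langle z,(A-t)z\rangle\le-\varepsilon\|z\|^2$ on $V\oplus F_-$. By (2), $q_t(x)\le-\varepsilon\|x\|^2$ on $V$. For the second implication, if $q_t\le0$ on a $k$-dimensional $V$, then (2) gives $\langle z,(A-t)z\rangle\le0$ on $V\oplus F_-$.

We now show that $n(q_t)=N(t)$. Put $M=t^{-1}+C$, and consider the bounded forms
$$
\begin{aligned}
q_t(\xi)&=\|\xi\|_X^2-\langle J\xi,M^{-1}J\xi\rangle &&(\xi\in X),\\
p_t(f)&=\langle f,Mf\rangle-\|J^*f\|_X^2=\langle f,(t^{-1}-R)f\rangle &&(f\in H).
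\end{aligned}
$$
By (3), the first is the continuous extension of $q_t$ from $F_+$ to $X$. Passing to $X$ does not change $n(q_t)$, because a negative definite matrix $(q_t(\xi_i,\xi_j))_{i,j\le k}$ stays negative definite when the $\xi_i$ are replaced by nearby vectors of $F_+$.

Complete the square in $\|\xi\|_X^2-2\operatorname{Re}\langle J\xi,f\rangle+\langle f,Mf\rangle$, once in $f$ and once in $\xi$. This gives
$$
\boxed{\,q_t(\xi)+\|M^{1/2}(f-M^{-1}J\xi)\|^2=p_t(f)+\|\xi-J^*f\|_X^2\,}\tag{8}
$$
Taking $\xi=J^*f$, and then $f=M^{-1}J\xi$, we obtain
$$
q_t(J^*f)\le p_t(f),\qquad p_t(M^{-1}J\xi)\le q_t(\xi).
$$
So $J^*$ maps each negative definite subspace for $p_t$ injectively onto one for $q_t$, and $M^{-1}J$ does the reverse. Therefore $n(q_t)=n(p_t)$.

The form $p_t$ is negative definite on the range of $\mathbf 1_{(1/t,\infty)}(R)=\mathbf 1_{(0,t)}(A_F)$, and nonnegative on its kernel. Thus
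$$
n(q_t)=n(p_t)=\operatorname{rank}\mathbf 1_{(0,t)}(A_F)=N(t).
$$

By (7), $\lambda_k<t$ now implies $N(t)\ge k$. Conversely, suppose $N(t)\ge k$. The projections $\mathbf 1_{(0,t')}(A_F)$ converge strongly to $\mathbf 1_{(0,t)}(A_F)$ as $t'\uparrow t$. So $N(t')\ge k$ for some $t'\in(0,t)$, and (7) gives $\lambda_k\le t'<t$. This proves (a).

Part (b) follows from (a). Note that $d_k<\infty$ exactly when $\lambda_k<\lambda_\infty$. For $t<\lambda_\infty$ the number $N(t)$ is finite. Hence the spectrum in $(\lambda_0,\lambda_\infty)$ consists of isolated eigenvalues whose multiplicities are the jumps of $N$. By (a), these jumps occur at the $\lambda_k$ and have size $d_k$. If $\lambda_\infty$ is finite, then $N(t)=\infty$ for all $t>\lambda_\infty$. Every neighbourhood of $\lambda_\infty$ then has a spectral projection of infinite rank, so $\lambda_\infty$ is in the essential spectrum.

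### Step 4. Uniqueness

This is the only step that uses (iii). We claim that, for $\xi\in X$ and $h\in H_-$,
$$
J\xi+h\perp\operatorname{ran}A\quad\Longrightarrow\quad \xi=0\ \text{ and }\ h=0.\tag{9}
$$
By (6), the hypothesis says that $\langle\xi,x\rangle_X+\langle h,A(x+y)\rangle=0$ for all $x,y$. Taking $x=0$ gives $h\perp BF_-$. By (iii), $F_-$ is a core for the invertible operator $B$, so $BF_-$ is dense in $H_-$ and $h=0$. Then $\xi\perp F_+$ in $X$, so $\xi=0$.

Next we identify $\mathcal F_+$. For $E>\lambda_0$, the norms $\|J_Ex\|$ and $\|Jx\|$ are equivalent, because $J_E=(1+EC)^{-1}J$. By (3) and (5), there are constants $c,c'$ with
$$
|q_E(x)-q_0(x)|\le c\|J_Ex\|^2\le c'q_0(x).
$$
Hence $\kappa=c+1$ is admissible in (c), and every admissible norm (1) is equivalent to $\|\cdot\|_X$. The continuous extension to $X$ of the inclusion $F_+\subset H_+$ is $\Lambda_+J$. It is injective, by (9) with $h=-\Lambda_-J\xi$. Thus $\mathcal F_+=\Lambda_+JX$ for all $E$ and $\kappa$, and
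$$
\mathcal F_+\oplus H_-=JX+H_-\supset\operatorname{ran}R=D(A_F).
$$

Finally, let $A'$ be a self-adjoint extension of $A$ with domain in $JX+H_-$, and let $u\in D(A')$. Then $u-RA'u\in JX+H_-$, and for all $z\in D(A)$,
$$
\langle u-RA'u,Az\rangle=\langle A'u,z\rangle-\langle A'u,RAz\rangle=0 .\tag{10}
$$
By (9), $u=RA'u$. So $A'\subset A_F$, and since both are self-adjoint, $A'=A_F$. This proves (c) and completes the proof of Theorem 1. $\blacksquare$

## 3. Supplement: the theorem of Dolbeault, Esteban and Séré

This section is not needed for Theorem 1. It shows that the same argument covers the weaker hypotheses of [DES2].

**Theorem 2** ([DES2, Theorem 1]). *Assume (i), and that $\lambda_m=\lambda_0<\lambda_{m+1}$ for some $m\ge0$. For $E>\lambda_0$, the form $J_Ex\mapsto q_E(x)$ is bounded below and closable in $\overline{J_EF_+}\subset H$. Let $\mathcal Q_E$ be the domain of its closure, and let $\mathcal Q(B)$ be the form domain of $B$.*

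*The sum $\mathcal D=\mathcal Q_E+\mathcal Q(B)$ is direct and independent of $E$. There is exactly one self-adjoint extension $A_F$ of $A$ with domain in $\mathcal D$. Its domain is $D(A^*)\cap\mathcal D$, and*
$$
\operatorname{rank}\mathbf 1_{(\lambda_0,t)}(A_F)=\#\{k>m:\lambda_k<t\}\qquad(t>\lambda_0).
$$
*Consequently, Theorem 1(b) holds for the levels $\lambda_k$ with $k>m$.*

*Proof.* Normalise so that $\lambda_0<0<\lambda_{m+1}$. We write $\lesssim$ for an inequality up to a positive constant. The proofs of (2)–(4) and (7) remain valid for all $t>\lambda_0$. By (7), $n(q_t)=m$ for $\lambda_0<t<\lambda_{m+1}$.

*The extension.* Choose an $m$-dimensional $V\subset F_+$ on which $q_0$ is negative definite, and fix $s\in(0,\lambda_{m+1})$. By (3), $q_s$ is also negative definite on $V$. Let $U$ and $W$ be the orthogonal complements of $V$ in $F_+$ for $q_0$ and $q_s$ respectively. Then $F_+=U\dotplus V=W\dotplus V$.

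Since $n(q_s)=m$, we have $q_s\ge0$ on $W$, so (5) holds on $W$. Given $u\in U$, choose $v\in V$ with $u+v\in W$. As $V$ is finite-dimensional,
$$
\|u\|^2\le\|Ju\|^2\lesssim\|J(u+v)\|^2+\|Jv\|^2\lesssim q_0(u+v)-q_0(v)=q_0(u).
$$
Therefore $\|u+v\|_X^2:=q_0(u)-q_0(v)$, for $u\in U$ and $v\in V$, defines an inner product norm on $F_+$. The map $J$ extends boundedly to the completion $X$.

Let $P$ be the orthogonal projection of $X$ onto $V$, and put $S=1-2P$. Then $q_0(\xi)=\langle\xi,S\xi\rangle_X$, and (4) reads $J^*A(x+y)=Sx$. As in Step 2, $R=JSJ^*-C$ is a bounded self-adjoint left inverse of $A$. So $A_F=R^{-1}$ is a self-adjoint extension with $0$ in its resolvent set.

*Counting.* Let $t>0$, $M=t^{-1}+C$ and $p_t(f)=\langle f,(t^{-1}-R)f\rangle$. Identity (8) becomes
$$
q_t(\xi)+\|M^{1/2}(f-M^{-1}J\xi)\|^2=p_t(f)+q_0(\xi-SJ^*f).
$$
After an invertible triangular change of variables in $X\times H$, each side is a direct sum of two bounded forms. By the spectral theorem, $n$ is additive on such sums. Hence $n(q_t)=n(p_t)+m$. As in Step 3, this gives
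$$
\operatorname{rank}\mathbf 1_{(0,t)}(A_F)=\#\{k>m:\lambda_k<t\}.\tag{11}
$$

*The domain.* Implication (9) holds without (iii) if $h\in\mathcal Q(B)$. Indeed, $h\perp BF_-$ then means that $h$ is orthogonal to the form core $F_-$ in the form inner product of $B$, so $h=0$. It follows that $S\xi\perp F_+$, so $\xi=0$.

Thus $J$ is injective, and the sum $JX+\mathcal Q(B)$ is direct. This sum contains $\operatorname{ran}R$. Computation (10), with $A^*$ in place of $A'$, shows that
$$
D(A_F)=D(A^*)\cap\big(JX+\mathcal Q(B)\big).
$$
So any self-adjoint extension with domain in $JX+\mathcal Q(B)$ is contained in $A_F$, and hence equals it.

*Independence of $E$.* By (4) and $\dim V<\infty$,
$$
\|Px\|_X^2=-q_0(x,Px)=-\langle Jx,APx\rangle\lesssim\|Jx\|\,\|Px\|_X .
$$
Together with (3) and $\|x\|_X^2=q_0(x)+2\|Px\|_X^2$, this yields
$$
\big|q_E(x)-\|x\|_X^2\big|\lesssim\|J_Ex\|^2\lesssim\|x\|_X^2 .
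$$
So the form in the theorem is bounded below, and its form norm is equivalent to $\|\cdot\|_X$. Since $J_E=(1+EC)^{-1}J$ is injective on $X$, the form is closable and $\mathcal Q_E=J_EX$. The difference $J-J_E=ECJ_E$ maps $X$ into $D(B)$. Hence $\mathcal Q_E+\mathcal Q(B)$ is direct and equals $JX+\mathcal Q(B)$ for every $E>\lambda_0$.

In particular, the extension does not depend on which point of $(\lambda_0,\lambda_{m+1})$ was shifted to $0$. That whole interval therefore lies in its resolvent set, and (11) gives the stated formula. $\blacksquare$
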